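\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ce}{\mathsf{c}_1^{S^1}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\td}{Todd}
\DeclareMathOperator{\sign}{sign}

\title[Five fixed points in dimension eight]{Classifying Hamiltonian circle
actions with five fixed points in dimension eight by reduction modulo five}
\author{Claude}
\date{Autonomous unpublished manuscript}

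\begin{document}

\begin{abstract}
A compact symplectic $8$-manifold carrying a Hamiltonian circle action with five
fixed points has the isotropy weights, cohomology ring and Chern classes of
$\C P^4$. Godinho and Sabatini proved this under a positivity condition, by a
computer search through $75$ multigraphs, and Jang and Tolman later showed that
the condition always holds. We give a short proof of the unconditional statement
which uses no computer and no enumeration of multigraphs. The key step is to
show that the first Chern class is divisible by $5$, by localizing the Chern
number $\cc_1\cc_3$ modulo $5$ to the submanifold fixed by $\Z_5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much does a circle action reveal about the manifold on which it acts?
Petrie \cite{P} conjectured that a homotopy complex projective space with a
nontrivial circle action has the Pontrjagin classes of $\C P^n$, and Tolman
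\cite{T} proposed a symplectic counterpart. A Hamiltonian circle action on a
compact symplectic manifold of dimension $2n$ fixes at least $n+1$ points.%
\footnote{Manifolds are connected, and the action on $\M$ is effective.}
Tolman showed that when it fixes exactly $n+1$, the isotropy weights at these
points determine the cohomology ring and the Chern classes. This leads to the
following problem.

\begin{question}
Which isotropy weights occur for Hamiltonian circle actions with $n+1$ fixed
points in dimension $2n$?
\end{question}

In dimension $6$ the answer is due to Ahara \cite{Ah} and Tolman \cite{T}.
In dimension $8$ it was found by Godinho and Sabatini \cite{GS} under a
hypothesis which we now recall. Let $\Gamma(P)$ be the sum of the weights at a
fixed point $P$. The action on $\M$ satisfies $(\mathcal P_0^+)$ if there is an
oriented multigraph on the fixed point set, with edges labeled by positive
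integers, such that
\begin{itemize}
\item the weights at $P$ are the labels of the edges leaving $P$ and the
negatives of the labels of the edges entering $P$;
\item if an edge labeled $m$ goes from $P$ to $Q$, then $P$ and $Q$ lie in one
component of the fixed set $\M^{\Z_m}$ of $\Z_m\subset S^1$, and
$\Gamma(P)\geq\Gamma(Q)$.
\end{itemize}
The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Godinho--Sabatini, Jang--Tolman]\label{main}
Let the circle act in a Hamiltonian way, with exactly five fixed points, on a
compact symplectic manifold $(\M,\omega)$ of dimension $8$. Then
$\cc_1=C_1y$ for a generator $y$ of $H^2(\M;\Z)$ and an integer $C_1>0$, and all
of the following hold.
\begin{itemize}
\item[(i)] The action satisfies $(\mathcal P_0^+)$.
\item[(ii)] $C_1=5$.
\item[(iii)] $H^*(\M;\Z)=\Z[y]/(y^5)$.
\item[(iv)] $\cc(T\M)=(1+y)^5$.
\item[(v)] The isotropy weights are those of a linear circle action on $\C P^4$.
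\end{itemize}
\end{theorem}

The classification theorem of Godinho and Sabatini \cite[Theorem 1.3]{GS} says
that $C_1\in\{1,5\}$ and that (i)--(v) are equivalent, so it is contained in
Theorem~\ref{main}. Their proof that (i) implies the other statements runs a
computer search over the integer labelings of $75$ multigraphs, and then treats
the surviving families of weights by hand. Jang and Tolman \cite{JT} proved that
(i) always holds, and obtained Theorem~\ref{main} by quoting \cite{GS}. We know
of no earlier proof that avoids the search. No result of \cite{GS} or \cite{JT}
is used below.

We replace both the search and the positivity theorem with a direct proof of one
statement.

\begin{theorem}\label{five}
For $\M$ as in Theorem~\ref{main}, the class $\cc_1$ is divisible by $5$ in
$H^2(\M;\Z)$.
\end{theorem}

The idea is as follows. The Todd genus and the signature force $\cc_1^2$ to
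vanish modulo $5$. If $\cc_1$ does not, then the five numbers $\Gamma(P)$ are
roots of one quadratic polynomial over $\F_5$. Their sum is zero and there are
\emph{five} of them, so they are all congruent. It follows that $\Z_5$ fixes two
spheres, and that modulo $5$ the Chern number $\cc_1\cc_3[\M]=50$ can be computed
on $\M^{\Z_5}$. The relevant components of $\M^{\Z_5}$ have dimension $2$, $4$ or
$6$, and each dimension is excluded in a few lines.

This argument, given in Section~\ref{mod5}, is the part of the paper that we
believe to be new. It builds on the idea of Godinho and Sabatini to exploit the
localization of $\cc_1\cc_{n-1}$ \cite[Section 4]{GS}. The other ingredients are
known, and we prove them again in order to rely only on the general theorems
listed in Section~\ref{background}. The relations \eqref{chern} among the Chern
numbers appear in \cite[Section 7]{GS}, and earlier in the K\"ahler setting
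(see \cite{LW,Y}). The passage from Theorem~\ref{five} to the weights is due to
Hattori \cite[Theorem 5.7]{Ha}; a symplectic approach to it was given by
H.~Li \cite{Li}.

The paper is arranged as follows. Section~\ref{background} collects standard
facts about Hamiltonian circle actions. In Section~\ref{minimal} we specialize
to five fixed points in dimension $8$. Theorem~\ref{five} is proved in
Section~\ref{mod5}, and Theorem~\ref{main} in Section~\ref{classification}.

\section{Background material}\label{background}

In this section $(\N,\omega)$ is a compact symplectic manifold of dimension
$2n$ with a Hamiltonian circle action, not necessarily effective, whose fixed
points are isolated. Chern classes and weights refer to an invariant compatible
almost complex structure. At a fixed point $P$ the weights are nonzero integers
$w_{P1},\dots,w_{Pn}$, and $\lambda(P)$ of them are negative. The sign of the
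moment map $\psi$ is chosen so that the weights at its minimum are positive.

\subsection{Morse theory and isotropy submanifolds}\label{morse}
The function $\psi$ is Morse, its critical points are the fixed points, and the
index of $P$ is $2\lambda(P)$ (see \cite{Ki}). So $H^*(\N;\Z)$ is free and
concentrated in even degrees, and $b_{2p}(\N)$ is the number of fixed points with
$\lambda(P)=p$. By Poincar\'e duality, and because $[\omega]^n\neq0$,
\begin{equation}\label{betti}
b_{2p}(\N)=b_{2n-2p}(\N)\geq1\qquad(0\leq p\leq n).
\end{equation}
In particular the number of fixed points, which equals $\int_\N\cc_n$, is at
least $n+1$.

For $m\geq1$, every component of $\N^{\Z_m}$ is an invariant compact symplectic
submanifold, so everything in this section applies to it. Its weights at a fixed
point $P$ are those $w_{Pj}$ that are divisible by $m$.

\begin{lemma}[Hattori {\cite[Proposition 2.11]{Ha}}]\label{pairs}
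Counted over all fixed points, the weights $m$ and $-m$ occur equally often, for
every $m\geq1$. In particular $\sum_P\Gamma(P)=0$.
\end{lemma}

\begin{proof}
By the symmetry in \eqref{betti}, each component of $\N^{\Z_m}$ has in total as
many positive weights as negative ones. Hence the positive multiples of $m$ occur
among the weights of $\N$ as often as the negative multiples. The lemma follows
by descending induction on $m$.
\end{proof}

\subsection{Equivariant cohomology}\label{cohomology}
Take coefficients in $\Z$, $\R$ or $\F_5$, and let $x$ be the degree two
generator of $H^*_{S^1}(pt)$. Since $\N$ has no odd cohomology, $H^*_{S^1}(\N)$ is
a free module over $H^*_{S^1}(pt)$, and the restriction
$r\colon H^*_{S^1}(\N)\to H^*(\N)$ is onto with kernel $(x)$. We write
$\alpha(P)$ for the restriction of a class $\alpha$ to a fixed point. The class
$[\omega]$ has a real lift $[\omega-\psi x]$, with value $-\psi(P)x$ at $P$.
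The equivariant Chern classes satisfy
$\cc_p^{S^1}(P)=\sigma_p(w_{P1},\dots,w_{Pn})x^p$, where $\sigma_p$ is the
$p$-th elementary symmetric polynomial.

The localization formula \cite{AB,BV} states that, for a circle action with
isolated fixed points on any compact oriented manifold, the integral of an
equivariant class $\alpha$ is $\sum_P\alpha(P)/e(P)$, where $e(P)$ is the
equivariant Euler class of the tangent space. The integral is zero if the degree
of $\alpha$ is less than the dimension, and is the ordinary integral of
$r(\alpha)$ if the two are equal. On $\N$ we have $e(P)=x^n\prod_jw_{Pj}$.
Therefore, if $n\geq 1$ and $\alpha\in H^2_{S^1}(\N;\Z)$ has values
$\alpha(P)=\alpha_Px$, then
\begin{equation}\label{loc}
\int_\N r(\alpha)\,\cc_{n-1}(\N)=\sum_P\sum_{j=1}^n\frac{\alpha_P}{w_{Pj}}.
\end{equation}

\subsection{Equivariant line bundles and the Todd genus}\label{bundles}
Because $r$ is onto, the action lifts to every complex line bundle $\LL$ over
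$\N$ \cite{HY}. Let $a_P$ be the weight of a lift on the fiber over $P$. By the
fixed point formula of Atiyah, Segal and Singer \cite{ASe,ASi},
\begin{equation}\label{index}
\sum_P\frac{t^{a_P}}{\prod_j(1-t^{w_{Pj}})}\in\Z[t,t^{-1}],
\end{equation}
and for the trivial bundle, with all $a_P=0$, the value of this Laurent
polynomial at $t=1$ is the Todd genus of $\N$. In that case the term of the
minimum of $\psi$ tends to $1$ as $t\to0$, the term of the maximum tends to $1$
as $t\to\infty$, and all other limits are $0$. A bounded Laurent polynomial is
constant, so
\begin{equation}\label{todd}
\sum_P\frac{1}{\prod_j(1-t^{w_{Pj}})}=1=\td(\N).
\end{equation}
The Todd polynomials \cite{Hi} of degrees $2$ and $3$ then give
\begin{equation}\label{low}
\int_\N(\cc_1^2+\cc_2)=12\quad\text{if }\dim\N=4,\qquad
\int_\N\cc_1\cc_2=24\quad\text{if }\dim\N=6.
\end{equation}

\section{Five fixed points in dimension eight}\label{minimal}

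From now on $\M$ is as in Theorem~\ref{main}, and $\cc_p$ means $\cc_p(\M)$.
By \eqref{betti}, $H^{2p}(\M;\Z)\simeq\Z$ for $0\leq p\leq4$, and the fixed points
can be named $P_0,\dots,P_4$ with $\lambda(P_i)=i$. Write $w_{i1},\dots,w_{i4}$
for the weights at $P_i$ and $\Gamma_i$ for their sum. Reversing the action
replaces $\psi$ by $-\psi$ and exchanges the roles of $P_i$ and $P_{4-i}$.

\subsection{Two gradient spheres}
The ordering in the next lemma is a case of \cite[Proposition 3.4]{T}.

\begin{lemma}\label{sphere}
We have $\psi(P_0)<\psi(P_1)<\dots<\psi(P_4)$. If $-w$ is the negative weight at
$P_1$, then there is a topological $2$-sphere $S\subset\M^{\Z_w}$ through $P_0$
and $P_1$ which generates $H_2(\M;\Z)$, and
\[
\Gamma_0-\Gamma_1=\pm w\,\langle\cc_1,[S]\rangle .
\]
\end{lemma}

\begin{proof}
Let $P$ minimize $\psi$ among the fixed points other than $P_0$, and fix an
invariant metric. All gradient lines descending from $P$ end at $P_0$. So the
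union $S$ of $P_0$ and the descending manifold of $P$ is equivariantly
homeomorphic to the one-point compactification of the sum of the negative weight
spaces of $T_P\M$. This is a sphere of dimension $2\lambda(P)$ with a linear
action, whose two fixed points have opposite Euler classes.

If $\lambda(P)>1$, localizing $[\omega-\psi x]$ on this sphere gives
$\psi(P)=\psi(P_0)$, which is false. Hence $P=P_1$ is the only minimizer. Together
with the same statement for the reversed action, this gives the ordering.
The circle rotates $S$ with speed $w$, so $S\subset\M^{\Z_w}$, and localizing
$\ce$ on $S$ gives the displayed formula. Finally, up to homotopy, $\M$ is
obtained from $S$ by attaching cells of dimension at least $4$.
\end{proof}

We denote by $S'$ the sphere through $P_3$ and $P_4$ that the lemma provides for
the reversed action.

\subsection{The Chern numbers}

\begin{lemma}\label{numbers}
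We have $\int_\M\cc_1\cc_3=50$, and $\cc_1^2$ is divisible by $5$ in
$H^4(\M;\Z)$.
\end{lemma}

\begin{proof}
Let $u$ generate $H^4(\M;\Z)$. By Poincar\'e duality and $\int_\M\omega^4>0$ we
have $\int_\M u^2=1$, so $\M$ has signature $1$. Put
$X=\int_\M(3\cc_2^2+4\cc_1^2\cc_2-\cc_1^4)$. The Todd polynomial of degree $4$
and the signature theorem \cite{Hi} give
\begin{align*}
720&=720\td(\M)=X+\int_\M(\cc_1\cc_3-\cc_4),\\
45&=45\sign(\M)=X-14\int_\M(\cc_1\cc_3-\cc_4).
\end{align*}
Since $\int_\M\cc_4=5$, it follows that
\begin{equation}\label{chern}
\int_\M\cc_1\cc_3=50\qquad\text{and}\qquad X=675.
\end{equation}
Write $\cc_1^2=Au$ and $\cc_2=Bu$. Then $675=X=7B^2-(A-2B)^2$. As $7$ is not a
square modulo $5$, both $B$ and $A-2B$ are divisible by $5$, and so is $A$.
\end{proof}

\section{The first Chern class modulo five}\label{mod5}

In this section we prove Theorem~\ref{five}. All congruences are modulo $5$.
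Put $k=\langle\cc_1,[S]\rangle$. Since $S$ generates $H_2(\M;\Z)$, we must show
that $k\equiv0$. \emph{We assume throughout the section that $k\not\equiv0$.}

\begin{lemma}\label{congruent}
The integers $\Gamma_0,\dots,\Gamma_4$ are all congruent. Consequently $S$ and
$S'$ are contained in $\M^{\Z_5}$.
\end{lemma}

\begin{proof}
By assumption, $\ce$ and $x$ span $H^2_{S^1}(\M;\F_5)$. By Lemma~\ref{numbers},
$(\ce)^2$ lies in the kernel of $r$ over $\F_5$. Hence
$(\ce)^2=x(\alpha\,\ce+\beta x)$ for some $\alpha,\beta\in\F_5$. Restricting to
$P_i$ gives $\Gamma_i^2\equiv\alpha\Gamma_i+\beta$, so the $\Gamma_i$ fall into at
most two residue classes. If $q$ of them are congruent to $\gamma$ and the other
$5-q$ to $\gamma'$, with $0<q<5$, then Lemma~\ref{pairs} gives
\[
0=\sum_i\Gamma_i\equiv q\gamma+(5-q)\gamma'\equiv q(\gamma-\gamma'),
\]
so $\gamma\equiv\gamma'$. This proves the first claim. By Lemma~\ref{sphere} we
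now have $wk\equiv0$, so $5$ divides $w$ and $S\subset\M^{\Z_5}$. Reversing the
action gives the claim for $S'$.
\end{proof}

\begin{lemma}\label{sum}
Let $Z$ run over the components of $\M^{\Z_5}$ of positive dimension, and write
$\dim Z=2d_Z$. Then
\begin{equation}\label{key}
\sum_Z\int_Z\cc_1|_Z\;\cc_{d_Z-1}(Z)\equiv0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{loc} to the class $\ce-\Gamma_0x$ on $\M$. By Lemma~\ref{numbers},
\[
50=\sum_{i,j}\frac{\Gamma_i-\Gamma_0}{w_{ij}} .
\]
By \eqref{loc} applied to the same class on each $Z$, the terms with
$5\mid w_{ij}$ add up to the left hand side of \eqref{key}. The remaining terms
therefore add up to an integer. Each of them has denominator prime to $5$ and, by
Lemma~\ref{congruent}, numerator divisible by $5$. So this integer is divisible
by $5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
Let $\N$ and $\N'$ be the components of $\M^{\Z_5}$ containing $S$ and $S'$.
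A component of positive dimension contains at least two fixed points, and only
$P_2$ can lie outside $\N\cup\N'$. So $\N$ and $\N'$, which may coincide, are the
only components in \eqref{key}. The action is effective, so they have dimension
at most $6$. After reversing the action if necessary, we may assume
$\dim\N\geq\dim\N'$. The class $z=\cc_1|_\N$ satisfies
\begin{equation}\label{z}
\langle z,[S]\rangle=k\not\equiv0\qquad\text{and}\qquad z^2\equiv0,
\end{equation}
the latter by Lemma~\ref{numbers}. Observe also that if $\N$ contains at least
four fixed points, then it contains $P_3$ or $P_4$. In that case $\N=\N'$, and
\eqref{key} has a single term.

\medskip
\noindent\textbf{Case 1: $\dim\N=2$.}
Then $\N=S$ and $\N'=S'$ are distinct symplectic spheres. With their symplectic
orientations, both generate $H_2(\M;\Z)$ and both have positive area, so they are
homologous. Thus \eqref{key} reads $\pm2k\equiv0$, a contradiction.

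\medskip
\noindent\textbf{Case 2: $\dim\N=4$.}
Let $s\in H^2(\N;\Z)$ be Poincar\'e dual to $[S]$, let $c=\cc_1(\N)$, and denote
the intersection form of $\N$ by a dot. By \eqref{z}, $z\cdot z\equiv0$ and
$z\cdot s=k\not\equiv0$. So $z$ and $s$ are linearly independent modulo $5$, and
$b_2(\N)\geq2$. Hence $\N$ contains four or five fixed points, and $b_2(\N)$ is
$2$ or $3$. Now \eqref{key} gives $z\cdot c\equiv0$, and \eqref{low} gives
$c\cdot c\in\{8,7\}$. Since $k^2\equiv\pm1$, the Gram determinant $D$ of
$z,s,c$ satisfies
\[
D\equiv\det\begin{pmatrix}0&k&0\\ k&s\cdot s&s\cdot c\\ 0&s\cdot c&c\cdot c
\end{pmatrix}=-k^2\,(c\cdot c)\equiv\pm2 .
\]
But $H^2(\N;\Z)$ is a unimodular lattice of rank at most $3$, so the Gram
determinant of any three of its elements is, up to sign, a perfect square
(possibly zero). Thus $D$ is congruent to $0$ or $\pm1$, a contradiction.

\medskip
\noindent\textbf{Case 3: $\dim\N=6$.}
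By \eqref{betti}, $\N$ contains $2+2b_2(\N)$ fixed points. So it contains exactly
four, and $b_2(\N)=1$. Now \eqref{key} gives $\int_\N z\,\cc_2(\N)\equiv0$. By
\eqref{z}, $z$ spans $H^2(\N;\F_5)$, so $\int_\N\cc_1(\N)\cc_2(\N)\equiv0$ as
well. By \eqref{low} this number is $24$, a contradiction.
\end{proof}

\section{The classification}\label{classification}

By Theorem~\ref{five} we can write $\cc_1=5y$ with $y\in H^2(\M;\Z)$. Let $\LL$ be
an equivariant line bundle with first Chern class $y$, and let $a_i$ be its weight
at $P_i$. The class $\ce-5\,\ce(\LL)$ lies in the kernel of $r$, so there is an
integer $d$ with
\begin{equation}\label{gamma}
\Gamma_i=5a_i+d\qquad(0\leq i\leq4).
\end{equation}
The next result is a case of \cite[Theorem 5.7]{Ha}. The proof follows Hattori's
use of the index of the powers of $\LL$, which rests on the limit argument of
Atiyah and Hirzebruch \cite{AH}.

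\begin{prop}[Hattori]\label{weights}
We have $a_0>a_1>\dots>a_4$, and the weights at $P_i$ are the numbers $a_i-a_l$
with $l\neq i$.
\end{prop}

\begin{proof}
By \eqref{index}, applied to the powers of $\LL$, the functions
\[
F_p(t)=\sum_{i=0}^4\frac{t^{pa_i}}{\prod_j(1-t^{w_{ij}})}
\]
are Laurent polynomials, and $F_0=1$ by \eqref{todd}. For real $t>0$,
\eqref{gamma} gives
\[
t^{pd/5}F_p(t)=\sum_{i=0}^4\prod_{j=1}^4\frac{t^{pw_{ij}/5}}{1-t^{w_{ij}}} .
\]
If $1\leq p\leq4$, each factor on the right tends to $0$ both as $t\to0$ and as
$t\to\infty$. Hence $F_1=\dots=F_4=0$. It follows that
\[
\sum_{i=0}^4\frac{Q(t^{a_i})}{\prod_j(1-t^{w_{ij}})}=Q(0)
\]
for every polynomial $Q(T)$ of degree at most $4$ with coefficients in $\Q(t)$.
Fixing $i$ and choosing $Q(T)=\prod_{l\neq i}(1-t^{-a_l}T)$, we obtain
\begin{equation}\label{products}
\prod_{j=1}^4(1-t^{w_{ij}})=\prod_{l\neq i}(1-t^{a_i-a_l}).
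\end{equation}

For $i=0$ the left hand side is a nonzero polynomial in $t$, so $a_0>a_l$ for all
$l>0$. Moreover $a_i$ is an affine function of $\psi(P_i)$, because $x$ and
$[\omega-\psi x]$ span $H^2_{S^1}(\M;\R)$. By Lemma~\ref{sphere}, the $a_i$ are
therefore strictly decreasing. So exactly $i$ of the exponents on each side of
\eqref{products} are negative.

For nonzero integers $m_j$ we have $\prod_j(1-t^{m_j})=\pm t^{\nu}\prod_j(1-t^{|m_j|})$,
where $\nu$ is the sum of the negative $m_j$. This Laurent polynomial determines
$\nu$. It also determines the multiset of the $|m_j|$: read off the smallest one
from the lowest nonconstant term of $\prod_j(1-t^{|m_j|})$, cancel a factor, and
repeat. Thus the two multisets of exponents in \eqref{products} have the same
absolute values, the same sum of negative elements, and the same sum of positive
elements. For $i\neq2$ one of the two signs occurs at most once, so the multisets
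are equal.

It remains to fix the signs at $P_2$. The multiset of all weights is symmetric
under negation by Lemma~\ref{pairs}, and so is the multiset of all $a_i-a_l$ with
$l\neq i$. The contributions of each $i\neq2$ to them agree. Hence, for every
$m>0$, the multiplicity of $m$ minus that of $-m$ is the same in $\{w_{2j}\}_j$
and in $\{a_2-a_l\}_{l\neq2}$. The sum of these two multiplicities is also the
same, so the multisets are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{weights}, the weights are those of the action
\[
\xi\cdot[z_0:\dots:z_4]=[\xi^{-a_0}z_0:\dots:\xi^{-a_4}z_4]
\]
on $\C P^4$. This is (v).

By the localization formula, $\M$ then has the Chern numbers of $\C P^4$. Since
$\cc_1=5y$, we get
\[
\int_\M\cc_p\,y^{4-p}=\binom5p\qquad(0\leq p\leq4).
\]
For $p=0$ this says $\int_\M y^4=1$, so each $y^p$ generates
$H^{2p}(\M;\Z)\simeq\Z$. This proves (ii) and (iii). The same formula now gives
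$\cc_p=\binom5p y^p$, which is (iv).

For (i), join $P_i$ to $P_l$, for each $i<l$, by an edge labeled $m=a_i-a_l$.
This graph gives the correct weights, and $\Gamma_i-\Gamma_l=5m>0$. Let $Z$ be
the component of $\M^{\Z_m}$ through $P_i$, and let $I$ be the set of all $h$ with
$a_h\equiv a_i\pmod m$. By Proposition~\ref{weights}, $\dim Z=2(|I|-1)$, so $Z$
contains at least $|I|$ fixed points. On the other hand $\Z_m$ acts on all fibers
of $\LL|_Z$ by the same character, so $P_h\in Z$ implies $h\in I$. Hence $Z$
contains every $P_h$ with $h\in I$, and in particular $P_l$.
\end{proof}

\begin{rmk}
The equivariant invariants are standard as well. Let $\tilde y=\ce(\LL)$. By
(iii), the classes $1,\tilde y,\dots,\tilde y^4$ form a basis of
$H^*_{S^1}(\M;\Z)$ over $\Z[x]$. Restriction to the fixed points is injective,
because the $a_i$ are distinct. Comparing values at the fixed points gives
\[
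H^*_{S^1}(\M;\Z)=\Z[x,\tilde y]\Big/\Big(\prod_{i=0}^4(\tilde y-a_ix)\Big),
\qquad
\cc^{S^1}(T\M)=\prod_{i=0}^4(1+\tilde y-a_ix).
\]
\end{rmk}

\begin{thebibliography}{ASe}

\bibitem[Ah]{Ah} K. Ahara, \emph{$6$-dimensional almost complex $S^1$-manifolds
with $\chi(M)=4$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{38} (1991),
47--72.

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant
cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[AH]{AH} M. F. Atiyah and F. Hirzebruch, \emph{Spin-manifolds and group
actions}, in: Essays on Topology and Related Topics, Springer, 1970, 18--28.

\bibitem[ASe]{ASe} M. F. Atiyah and G. B. Segal, \emph{The index of elliptic
operators II}, Ann. of Math. \textbf{87} (1968), 531--545.

\bibitem[ASi]{ASi} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic
operators III}, Ann. of Math. \textbf{87} (1968), 546--604.

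\bibitem[BV]{BV} N. Berline and M. Vergne, \emph{Classes caract\'eristiques
\'equivariantes. Formule de localisation en cohomologie \'equivariante},
C. R. Acad. Sci. Paris \textbf{295} (1982), 539--541.

\bibitem[GS]{GS} L. Godinho and S. Sabatini, \emph{New tools for classifying
Hamiltonian circle actions with isolated fixed points}, Found. Comput. Math.
\textbf{14} (2014), 791--860; arXiv:1206.3195.

\bibitem[Ha]{Ha} A. Hattori, \emph{$S^1$-actions on unitary manifolds and
quasi-ample line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31}
(1985), 433--486.

\bibitem[HY]{HY} A. Hattori and T. Yoshida, \emph{Lifting compact group actions
in fiber bundles}, Japan. J. Math. \textbf{2} (1976), 13--25.

\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Topological Methods in Algebraic
Geometry}, third edition, Springer, 1966.

\bibitem[JT]{JT} D. Jang and S. Tolman, \emph{Hamiltonian circle actions on eight
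dimensional manifolds with minimal fixed sets}, Transform. Groups \textbf{22}
(2017), 353--359; arXiv:1408.6580.

\bibitem[Ki]{Ki} F. Kirwan, \emph{Cohomology of Quotients in Symplectic and
Algebraic Geometry}, Princeton University Press, 1984.

\bibitem[Li]{Li} H. Li, \emph{Hamiltonian circle actions with minimal isolated
fixed points}, arXiv:1407.1948.

\bibitem[LW]{LW} A. Libgober and J. Wood, \emph{Uniqueness of the complex
structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom.
\textbf{32} (1990), 139--154.

\bibitem[P]{P} T. Petrie, \emph{Smooth $S^1$ actions on homotopy complex
projective spaces and related topics}, Bull. Amer. Math. Soc. \textbf{78} (1972),
105--153.

\bibitem[T]{T} S. Tolman, \emph{On a symplectic generalization of Petrie's
conjecture}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3963--3996.

\bibitem[Y]{Y} S.-K. Yeung, \emph{Uniformization of fake projective four spaces},
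Acta Math. Vietnam. \textbf{35} (2010), 199--205.

\end{thebibliography}

\end{document}
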